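# Exact asymptotics for exponential functionals of matrix Lévy processes

Claude

*Autonomous unpublished manuscript*

*Abstract.* Let $g$ be a Lévy process in $GL_d^+(\mathbb R)$ or $SL_d(\mathbb R)$, and let $A_t=\int_0^t g_s^Tg_s\,ds$. Under moment and density conditions, and without rotation invariance, we prove that $\mathbf E\det(Q+A_t)^{-\beta}\sim Ct^{-\gamma}e^{\Lambda t}$ with $0<C<\infty$. The rate $\Lambda$ is the minimum of a Laplace exponent over a cube. The power $\gamma$ is given by exit exponents of Brownian motion from cones, and it jumps each time another Lyapunov exponent locks at zero. The five regimes of the scalar theory are the case $d=1$. The only exception is $SL_d(\mathbb R)$ with $\beta>(d-1)/2$, where the correction is stretched exponential. As an application we find the decay of the moments of a passive scalar in a random linear flow with independent increments. The decay rate always saturates at the moment of order $2(d-1)$.

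## 1. Introduction

Let $\xi$ be a real Lévy process and let $F$ be a positive function that decays like a power at infinity. The expectation of $F(\int_0^te^{-\xi(s)}ds)$ governs the maximum of a diffusion in a random potential and the survival of a branching process in random environment; see Kawazu and Tanaka (1993) and Bansaye et al. (2013). Under exponential moment conditions, Li and Xu (2018) and Palau et al. (2016) showed that it behaves like $Ct^{-\gamma}e^{\Lambda t}$. There are five regimes, with $\gamma=0,\frac12,\frac32,\frac12,0$. Heavy tails were treated by Patie and Savov (2018) and Xu (2021); see also the survey of Minchev and Savov (2025).

When the environment acts by matrices, the corresponding functional is
$$A_t=\int_0^t g_s^Tg_s\,ds,\tag{1.1}$$
where $g$ is a Lévy process in a matrix group. It arises, for example, as the conditional covariance of a multivariate generalized Ornstein–Uhlenbeck process. The scalar problem then becomes that of evaluating
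$$\mathbf E\det(Q+A_t)^{-\beta},\qquad t\to\infty,\tag{1.2}$$
for $\beta>0$ and a positive semidefinite matrix $Q$.

For the standard Brownian motion on $GL_d$ with a sufficiently negative drift, Rider and Valkó (2016) found the law of $A_\infty$; see also O'Connell (2021). Gautié et al. (2021) mapped the associated eigenvalue dynamics to fermions in a Morse potential. These works rest on rotation invariance and exact solvability. For general matrix products, the conditioned limit theorems of Grama et al. (2017, 2024) concern the norm of one vector. In (1.2) all the singular values take part, and several of them can be critical at once.

The expectation (1.2) also appears in fluid mechanics. A scalar $\vartheta$ carried by an incompressible linear flow with random velocity gradient $M(t)$ satisfies
$$\partial_t\vartheta+M(t)x\cdot\nabla\vartheta=\nu\Delta\vartheta .\tag{1.3}$$
For suitable Gaussian initial data, its moment of order $\alpha$ is a multiple of (1.2) with $\beta=\alpha/4$. Son (1999) and Balkovsky and Fouxon (1999) predicted exponential decay, at a rate that stops depending on $\alpha$ beyond a critical order. The second paper obtained the rates for $d=2,3$ by a saddle point argument.

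In this paper we determine the asymptotics of (1.2) in every dimension. After an exponential change of measure, a block of consecutive Lyapunov exponents vanishes. The expectation is carried by paths on which the corresponding coordinates stay in a cone, and the cone determines $\gamma$. For the standard Brownian motion on $GL_d$, the exponent $\gamma$ lies in the sequence
$$0,\ \tfrac12,\ \tfrac32,\ 3,\ 5,\ \tfrac{15}2,\ \dots$$
In general it depends continuously on a correlation coefficient as soon as two Lyapunov exponents vanish.

Two ideas in the proof come from earlier work. The reduction of the functional to the two ends of the path follows Hirano (2001) and Li and Xu (2018). Waiting until the path is deep inside the cone before comparing it with Brownian motion is the method of Denisov and Wachtel (2015). The role of the Weyl symmetry and of cone exponents is familiar from return probabilities on Lie groups; see Bougerol (1981) and Varopoulos (2020). We avoid constructing harmonic functions or conditioned laws for the matrix process. Instead we compare the times $T$ and $2T$, with an error that is summable over dyadic scales.

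Section 2 states the results. Section 3 identifies the paths that contribute, and Section 4 completes the proofs. Section 5 contains the applications.

## 2. Asymptotics of matrix exponential functionals

Let $G$ be either the group $GL_d^+(\mathbb R)$ of matrices with positive determinant, $d\ge1$, or $SL_d(\mathbb R)$, $d\ge2$. Put $K=SO(d)$, $N(g)=\max(\|g\|,\|g^{-1}\|)$ and $\mathbf 1=(1,\dots,1)$. A *Lévy process* in $G$ is a càdlàg process with $g_0=\mathrm{Id}$ such that $g_{s+t}g_s^{-1}$ is independent of the path up to time $s$ and has the law of $g_t$. We assume the following throughout.

**Condition 2.1.** $\mathbf E\sup_{s\le1}N(g_s)^q<\infty$ for every $q>0$.

**Condition 2.2.** For some $t_0>0$, the law of $g_{t_0}$ has a density with respect to Haar measure that is bounded, and is bounded away from zero near $\mathrm{Id}$.

These hold for every Brownian motion on $G$ with non-degenerate covariance and arbitrary drift. They remain true if we add compound Poisson jumps for which $N$ has moments of all orders.

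If $\mu$ is the density of $g_{t_0}$, then $N^q\cdot(\mu*\mu)\le2\|\mu\|_\infty\mathbf EN(g_{t_0})^{2q}$. Since $G$ is connected, high convolution powers of $\mu$ are bounded below on any given compact set. A linear change of time only multiplies $A_t$ by a constant. In the proofs we may therefore assume:
$$\text{$g_1$ has a continuous density $\mu$, positive near $K$, with $N^q\mu$ bounded for all $q$.}\tag{2.1}$$

For $g\in G$ and $\kappa\in K$ write $g\kappa=(g\cdot\kappa)\,b$, where $g\cdot\kappa\in K$ and $b$ is upper triangular with positive diagonal. Put $\sigma(g,\kappa)=(\log b_{ii}^2)_{i\le d}$. The *Laplace exponent* of the process is
$$\Phi(\theta)=\lim_{t\to\infty}t^{-1}\log\mathbf E\,e^{-\theta\cdot\sigma(g_t,\kappa)},\qquad\theta\in\mathbb R^d .$$
The Lyapunov exponents are the coordinates of $-\nabla\Phi(0)/2$.

We use two classical properties of the spherical function $\omega_\theta(g)=\int_Ke^{-\theta\cdot\sigma(g,\kappa)}d\kappa$; see Helgason (1984, Chapter IV, §4):
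$$\omega_\theta\text{ is symmetric in the variables }\theta_i+i/2,\qquad \omega_\theta(g^{-1})=\omega_{(-\theta_d,\dots,-\theta_1)}(g).\tag{2.2}$$

**Proposition 2.3.** *The function $\Phi$ is well defined, real analytic, and symmetric in the variables $\theta_i+i/2$. If $G=GL_d^+$, its Hessian is positive definite. If $G=SL_d$, it is invariant under translation by $\mathbb R\mathbf 1$ and its Hessian is positive definite on $\mathbf 1^\perp$. For each $\theta$ there is a continuous function $\psi_\theta>0$ on $K$ with*
$$\mathbf E\big[e^{-\theta\cdot\sigma(g_t,\kappa)}\psi_\theta(g_t\cdot\kappa)\big]=e^{t\Phi(\theta)}\psi_\theta(\kappa).\tag{2.3}$$

*Proof.* The left side of (2.3) defines a semigroup of operators on $C(K)$. By (2.1), the operator with $t=1$ has a continuous, strictly positive kernel. By the Krein–Rutman theorem it has a simple dominant eigenvalue with a positive eigenfunction. This gives (2.3), and perturbation theory gives analyticity. Since $\mathbf E\,\omega_\theta(g_t)\asymp e^{t\Phi(\theta)}$, the symmetry follows from (2.2).

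For $\xi\in\mathbb R^d$ put
$$P_\xi^tf(\kappa)=e^{-t\Phi(\theta)}\psi_\theta(\kappa)^{-1}\mathbf E\big[e^{(\mathrm i\xi-\theta)\cdot\sigma(g_t,\kappa)}(\psi_\theta f)(g_t\cdot\kappa)\big].$$
The operator $P_0^1$ is Markov. Uniformly in $\kappa$, the law of $(g_1\cdot\kappa,\sigma(g_1,\kappa))$ dominates a multiple of Haar measure times Lebesgue measure on a small ball about $0$. For $SL_d$ the ball lies in $\mathbf 1^\perp$. Hence
$$\|P_\xi^1\|\le1-c\min(|\xi|^2,1),\tag{2.4}$$
where for $SL_d$ we replace $|\xi|$ by the distance from $\xi$ to $\mathbb R\mathbf 1$. For small $\xi$, the number $e^{\Phi(\theta-\mathrm i\xi)-\Phi(\theta)}$ is an eigenvalue of $P_\xi^1$. The claim on the Hessian follows. ∎

Fix $\beta>0$ and put
$$\Lambda=\Lambda(\beta)=\min_{\theta\in[0,\beta]^d}\Phi(\theta).$$
Let $\varrho$ be a minimizer, and define
$$v=-\nabla\Phi(\varrho),\qquad J=\{i:v_i=0\},\qquad k=\#\{i:0<\varrho_i<\beta\}.$$

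**Lemma 2.4.** *The sets $\{v_i>0\}$, $J$ and $\{v_i<0\}$ are consecutive intervals, possibly empty, in this order. On the first we have $\varrho_i=\beta$, on the third $\varrho_i=0$, and on both $v_i$ is strictly decreasing. On $J$ the numbers $\varrho_i$ decrease in steps of $1/2$. In particular $k\le|J|\le k+2$.*

*Proof.* By minimality, $v_i>0$ forces $\varrho_i=\beta$ and $v_i<0$ forces $\varrho_i=0$. Put $u_i=\varrho_i+i/2$. By symmetry and strict convexity, $v_i-v_{i+1}$ has the sign of $u_{i+1}-u_i$.

Suppose $u_i>u_{i+1}$. Then $\varrho_i>0$ and $\varrho_{i+1}<\beta$, so $v_i\ge0\ge v_{i+1}$, a contradiction. Hence $u$ is non-decreasing, $v$ is non-increasing, and $v_i=v_{i+1}$ exactly when $\varrho_i-\varrho_{i+1}=1/2$. All the claims follow. ∎

The minimizer is unique unless $G=SL_d$ and $\beta>(d-1)/2$. By symmetry, the block $J\times J$ of the Hessian of $\Phi$ at $\varrho$ is proportional to a matrix with entries $1$ on the diagonal and a constant $r$ elsewhere.

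Consider a Brownian motion in $\mathbb R^j$ whose coordinates have equal variances and pairwise correlation $r$, and the cone
$$\mathcal C_j=\{x\in\mathbb R^j:0>x_1>\dots>x_j\}.$$
Up to a constant factor there is one positive harmonic function $h_j$ on $\mathcal C_j$ that vanishes on the boundary. It is homogeneous, and we denote its degree by $p_j=p_j(r)$. With the convention $h_0=1$,
$$p_0=0,\qquad p_1=1,\qquad p_2(r)=\frac{\pi}{\arccos\sqrt{(1-r)/2}},\qquad p_j(0)=j^2 .$$
The last value comes from $h_j(x)=|\prod_ix_i\prod_{i<l}(x_i^2-x_l^2)|$.

Our main result is as follows.

**Theorem 2.5.** *Let $Q$ be positive semidefinite and let $\beta>0$. Unless $G=SL_d$ and $\beta>(d-1)/2$, there are $C\in(0,\infty)$ and $\delta>0$ such that*
$$\mathbf E\det(Q+A_t)^{-\beta}=C\,t^{-\gamma}e^{\Lambda t}\big(1+O(t^{-\delta})\big),\qquad t\to\infty .$$
*The regimes are the following.*

1. *If $|J|=k$, then $\gamma=p_k+k/2$.*
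2. *If $|J|=k+1$, then $\gamma=(p_k+p_{k+1}+k)/2$.*
3. *If $|J|=k+2$, then $\gamma=p_{k+1}+(k+1)/2$.*
4. *If $G=SL_d$ and $\beta>(d-1)/2$, then $\Lambda=\min_{\mathbb R^d}\Phi$, and there are $c_1,c_2>0$ such that for large $t$*
$$e^{\Lambda t-c_1t^{1/3}}\le\mathbf E\det(Q+A_t)^{-\beta}\le e^{\Lambda t-c_2t^{1/3}}.$$

The determinant can be replaced by more general functions.

**Corollary 2.6.** *(1) In regimes 1–3, suppose $2\beta\notin\{1,\dots,d-1\}$. Let $F(A)=\det(\mathrm{Id}+A)^{-\beta}\phi((\mathrm{Id}+A)^{-1})$, where $\phi$ is continuous on $\{0\le B\le\mathrm{Id}\}$. Then $t^\gamma e^{-\Lambda t}\mathbf EF(A_t)$ has a finite limit, which is positive if $\phi>0$.*

*(2) Let $G=GL_d^+$, and define $\Lambda$ and $k$ from the minimizer of $\Phi$ over $[0,\infty)^d$. Then $t^{p_k+k/2}e^{-\Lambda t}\mathbf P(A_t\in\cdot)$ converges vaguely to a non-zero Radon measure on the positive semidefinite matrices.*

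Part (1) includes $F(A)=\det f(A)$ for every continuous $f>0$ on $[0,\infty)$ with $f(z)\sim cz^{-\beta}$ at infinity.

**Example 2.7.** Let $dg=(\circ\,dB+a\,\mathrm{Id}\,dt)\,g$, where the entries of $B$ are independent standard Brownian motions. Then $\sigma(g_t,\kappa)/2$ is a standard Brownian motion with drift $\lambda_i=a+(d+1-2i)/2$. So $r=0$ and $\Phi(\theta)=2\sum_i(\theta_i^2-\lambda_i\theta_i)$. Regimes 1–3 combine into one formula:
$$\gamma=\frac{n(n+1)}4,\qquad n=\#\{i:0<\lambda_i<2\beta\}+\#\{i:0\le\lambda_i\le2\beta\}.$$
Multiplying $g$ by an independent scalar geometric Brownian motion produces any $r\in[0,1)$.

**Remark 2.8.** For $d=1$, regimes 1 and 2 give the five regimes of Li and Xu (2018), whose assumptions on the process are weaker than ours. We obtain $C$ as a limit, in (4.8), and not in closed form. In regime 4 we determine only the order of the correction in the exponent.

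## 3. Paths that carry the expectation

We will deduce regimes 1–3 from a single proposition. Fix $m\le d$, $\beta>0$ and $\theta\in\mathbb R^d$ with $\theta_i=0$ for $i>m$, and put $v=-\nabla\Phi(\theta)$. Suppose that $\{1,\dots,m\}$ is the union of consecutive intervals $I_+,I_0,V,I_-$, possibly empty, such that:

- on $I_+$, $\theta_i=\beta$ and $v_i$ is positive and strictly decreasing;
- on $I_0$, $0<\theta_i<\beta$ and $v_i=0$;
- $V$ has at most one element, and there $\theta_i=v_i=0$;
- on $I_-$, $\theta_i=0$ and $v_i$ is negative and strictly decreasing.

Put $J=I_0\cup V$, $k=|I_0|$ and $j=|J|$. Suppose that the block $J\times J$ of the Hessian at $\theta$, denoted $\Sigma$, is positive definite, with equal variances and common correlation $r$. Put $\gamma=(p_j+p_k+k)/2$. Write $[A]$ for the upper left $m\times m$ block of a matrix $A$.

**Proposition 3.1.** *For positive semidefinite $Q_0,Q_1$ there are $C\in(0,\infty)$ and $\delta>0$ with*
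$$\int_K\mathbf E\det\big[\kappa^T(Q_0+A_t+g_t^TQ_1g_t)\kappa\big]^{-\beta}d\kappa=Ct^{-\gamma}e^{t\Phi(\theta)}(1+O(t^{-\delta})).\tag{3.1}$$

Let $\kappa_0$ be uniform on $K$ and independent of $g$. Put $\kappa_s=g_s\cdot\kappa_0$, $S(s)=\sigma(g_s,\kappa_0)$ and $b_s=[\kappa_s^{-1}g_s\kappa_0]$. Write $b_s=a_sn_s$, where $a_s=\mathrm{diag}(e^{S_i(s)/2})$ and $n_s$ is upper triangular with unit diagonal.

We change the measure on the path up to time $t$ by the density $e^{-\theta\cdot S(t)-t\Phi(\theta)}\psi_\theta(\kappa_t)/\psi_\theta(\kappa_0)$. **Until Proposition 3.1 is proved, $\mathbf P$ and $\mathbf E$ refer to the new measure.** Given the past at time $s$, the process $(\kappa_{s+\cdot},b_{s+\cdot}b_s^{-1})$ is a copy of $(\kappa,b)$ started from $\kappa_s$.

The left side of (3.1) equals $e^{t\Phi(\theta)}\mathbf EW_t$, where
$$W_t=\frac{\psi_\theta(\kappa_0)}{\psi_\theta(\kappa_t)}\,e^{\theta\cdot S(t)}(\det\mathcal A)^{-\beta},\qquad \mathcal A=Q_0'+\int_0^tb_s^Tb_s\,ds+b_t^TQ_1'b_t,$$
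with $Q_0'=[\kappa_0^TQ_0\kappa_0]$ and $Q_1'=[\kappa_t^TQ_1\kappa_t]$.

Put $Z=(S_i)_{i\in J}$ and $Y=(S_i)_{i\in I_0}$. Norms of vectors are maximum norms, and the positive constants $c,C,\delta$ may change from line to line.

**Lemma 3.2.** *The following hold uniformly in the initial point $\kappa_0$.*

*(1) For $0<\eta\le1$ and $x>0$,*
$$\mathbf P\big(|S_i(s)-v_is|>x+C\eta s\text{ for some }s\ge0\big)\le Ce^{-\eta x}.$$
*In particular $\mathbf P(\sup_{s\le\ell}|Z(s)|>x\sqrt\ell)\le Ce^{-x}$ for $\ell\ge1$.*

*(2) Let $\varphi_\ell$ be the centred Gaussian density with covariance $\ell\Sigma$. There is a continuous probability density $\pi>0$ on $K$ such that, for large $\ell$, the density of $(\kappa_\ell,Z(\ell))$ differs from $\pi\otimes\varphi_\ell$ by at most $C\ell^{-(j+1)/2}$. The two laws are within $\ell^{-1/3}$ in total variation.*

*(3) The process $Z$ satisfies Donsker's theorem with covariance $\Sigma$.*

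*Proof.* By (2.3), for $\zeta\in\mathbb R^d$ the process
$$e^{\zeta\cdot S(s)-s[\Phi(\theta-\zeta)-\Phi(\theta)]}(\psi_{\theta-\zeta}/\psi_\theta)(\kappa_s)$$
is a martingale. Also $\Phi(\theta-\zeta)-\Phi(\theta)\le\zeta\cdot v+C|\zeta|^2$ for $|\zeta|\le1$. Doob's inequality gives (1).

For (2), the Fourier transform of the density in the variable $Z$ is the kernel of $P^\ell_\xi$, with $\xi\in\mathbb R^J$. For $|\xi|\le\xi_0$ small, perturbation theory shows that this kernel equals
$$e^{-\ell\xi^T\Sigma\xi/2+O(\ell|\xi|^3)}\big(\pi(\kappa')+O(|\xi|)\big)+O(e^{-c\ell}),$$
where $\pi$ is the stationary density of $\kappa_s$. For $|\xi|>\xi_0$, (2.4) bounds it by $Ce^{-c\ell}\|q_\xi(\kappa_0,\cdot)\|_2\|q_\xi(\cdot,\kappa')\|_2$, where $q_\xi$ is the bounded kernel of $P^1_\xi$. By Plancherel's theorem and (2.1), the integral of this bound over $\xi$ is $O(e^{-c\ell})$. Fourier inversion gives the density estimate.

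Integrating that estimate over $|Z|\le\sqrt\ell\log^2\ell$ and using (1) gives the total variation bound. Finally, (2) gives convergence of finite-dimensional distributions and (1) gives tightness, which proves (3). ∎

From now on $T$ is large and $t\in[T,2T]$. A quantity is *negligible* if it is $O(T^{-q})$ for every $q$. An event is negligible if its probability is.

For $y\in\mathbb R$ put
$$\mathcal C_j(y)=\{x:-x_1\ge y,\ x_i-x_{i+1}\ge y\text{ for }i<j\}=\overline{\mathcal C_j}+yz,\qquad z=(-1,\dots,-j).$$
If $V\neq\emptyset$, put $\mathrm{gap}(s)=Z_k(s)-Z_{k+1}(s)$, with $Z_0=0$. Otherwise put $\mathrm{gap}=\infty$. Thus $Z\in\mathcal C_j(y)$ if and only if $Y\in\mathcal C_k(y)$ and $\mathrm{gap}\ge y$. Define
$$\Xi_t=\inf\{y\ge0:\ Z(s)\in\mathcal C_j(-y)\text{ for all }s\le t,\ |Y(t)|\le y\}.$$

Let $R$ be the supremum of $N(b_{s'}b_s^{-1})$ over $s,s'\le t$ with $|s-s'|\le1$. Condition 2.1 gives $\mathbf ER^q\le C_qT$ for all $q$.

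**Lemma 3.3.** *We have $W_t\le CR^{2\beta m}$, and $\mathbf E[W_t;\Xi_t>\log^2T]$ is negligible.*

*Proof.* Write $\det\mathcal A=\prod_i\Delta_i$, where
$$\Delta_i=\min\{x^T\mathcal Ax:\ x_i=1,\ x_l=0\text{ for }l>i\}.$$
Integrating over a unit interval containing $s$ gives $\mathcal A\ge R^{-2}b_s^Tb_s$. Hence $\Delta_i\ge R^{-2}e^{S_i^*}$, where $S_i^*=\sup_{s\le t}S_i(s)\ge0$. Therefore
$$e^{\theta_iS_i(t)}\Delta_i^{-\beta}\le R^{2\beta}\exp\{-\theta_i(S_i^*-S_i(t))-(\beta-\theta_i)S_i^*\}\le R^{2\beta}.\tag{3.2}$$
This proves the first claim. By the Cauchy–Schwarz inequality, negligible events then contribute negligibly to $\mathbf EW_t$, so we may assume $R\le T$.

Put $L=\log^2T$. By (3.2), $W_t$ is negligible if $S_i^*>L$ for some $i\in J$, or if $S_i(t)<-L/4$ for some $i\in I_0$. It remains to treat the case where $i\in I_0$, $i+1\in J$, $S_i(t)\ge-L/4$, and $S_{i+1}-S_i$ exceeds $L$ at some time. Since $R\le T$, we then have $S_{i+1}(\tau)-S_i(\tau)\ge3L/4$ for some integer $\tau\le t-1$.

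Let $\zeta$ be the entry $(i,i+1)$ of the unipotent factor of $b_{\tau+1}b_\tau^{-1}$. Entries just above the diagonal add when unipotent matrices are multiplied, so
$$(n_t)_{i,i+1}=e^{(S_{i+1}(\tau)-S_i(\tau))/2}\zeta+\zeta'.$$
Here $\zeta'$ depends only on the path up to $\tau$, on $S(\tau+1)$, and on the increments after $\tau+1$. Given $\kappa_{\tau+1}$, these increments are independent of the past.

By (2.1), the conditional density of $(\kappa_{\tau+1},b_{\tau+1}b_\tau^{-1})$ given the past at $\tau$ is at most $C_qN^{-q}$. Its supremum over $\zeta$ is therefore integrable in the other variables. So the probability that $S_{i+1}(\tau)-S_i(\tau)\ge3L/4$ and $|(n_t)_{i,i+1}|\le e^{L/4}$ is $O(e^{-L/8})$. After summing over $\tau$, we may assume $|(n_t)_{i,i+1}|>e^{L/4}$.

The first and last unit intervals give $\mathcal A\ge R^{-2}(\mathrm{Id}+b_t^Tb_t)$. Hence
$$\Delta_{i+1}\ge R^{-2}\min_{x\in\mathbb R}\big\{x^2+e^{S_i(t)}(x+(n_t)_{i,i+1})^2\big\}\ge\tfrac12R^{-2}e^{L/4}.$$
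The factor (3.2) with index $i+1$ is at most $R^{2\theta_{i+1}}\Delta_{i+1}^{-(\beta-\theta_{i+1})}$. Since $\theta_{i+1}<\beta$, it is negligible. ∎

The next two lemmas are deterministic. Let $L\ge\log T$. We call $w\in\mathbb R^m$ *admissible* on a time interval if, throughout that interval,
$$(S_l-w_l)-(S_i-w_i)\le CL\quad\text{for all }i<l\le m.$$
Write $e^{w/2}=\mathrm{diag}(e^{w_i/2})$.

**Lemma 3.4.** *If $R\le e^L$ and $w$ is admissible on $[s,s']$, then $\|e^{w/2}n_sn_{s'}^{-1}e^{-w/2}\|\le e^{C'L}$.*

*Proof.* For $0\le\tau'-\tau\le1$ we have $n_{\tau'}n_\tau^{-1}=a_\tau^{-1}ua_\tau$, where $u$ is the unipotent factor of $b_{\tau'}b_\tau^{-1}$. The entries of $u$ are at most $R^2$. By admissibility, the entries of $e^{w/2}n_{\tau'}n_\tau^{-1}e^{-w/2}$ are at most $e^{CL}$.

The matrix $e^{w/2}n_{s'}n_s^{-1}e^{-w/2}$ is a product of at most $2T+1$ such matrices. A product of $m$ strictly upper triangular matrices vanishes, so expanding this product leaves $O(T^{m-1})$ terms, each of norm at most $e^{CL}$. The inverse of a unipotent matrix is a polynomial in its entries, and the claim follows. ∎

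Let $c_0$ be one third of the smallest positive difference among $0,v_1,\dots,v_m$, with $c_0=1$ if there is none. Call the path *$L$-regular* if $R\le e^L$ and
$$|S_i(s')-S_i(s)-v_i(s'-s)|\le L+c_0(s'-s)\qquad(i\le m,\ s\le s'\le t).$$
Apply Lemma 3.2(1) from each integer time, and use the moments of $R$ in between. This shows that the path fails to be $L$-regular with probability at most $CTe^{-cL}$.

On a regular path, the increments over $[s,s']$ satisfy:
$$\begin{aligned}&\text{that of $S_l-S_i$ is at most $2L-c_0(s'-s)$, if $i<l$ are not both in $J$;}\\&\text{those of $-S_i$ $(i\in I_+)$ and of $S_i$ $(i\in I_-)$ are at most $L-c_0(s'-s)$.}\end{aligned}\tag{3.3}$$
If moreover $\Xi_t\le L$, then on $[0,t]$
$$S_l-S_i\le CL\quad(i<l),\qquad S_i\le CL\quad(i\notin I_+).\tag{3.4}$$

Given $0<s_1<s_2<t$, the *outer data* of the path are
$$\mathcal O=\Big((\kappa_s,b_s)_{s\le s_1},\ (\kappa_{s_2+s},\,b_{s_2+s}b_{s_2}^{-1})_{s\le t-s_2},\ Y(s_2)\Big).$$
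They do not record the length $s_2-s_1$ of the middle part.

**Lemma 3.5.** *Suppose that the path is $L$-regular and $\Xi_t\le L$.*

*(1) We have $W_t\ge e^{-CL}$.*

*(2) There is a function $\widetilde W\ge0$ of the outer data, not depending on $t$, with the following property. Suppose that $s_1\ge L^3$ and $t-s_2\ge L^3$, that $Z\in\mathcal C_j(L^2)$ on $[s_1,s_2]$, and that $\mathrm{gap}\ge L^2$ on $[s_2,t]$. Then*
$$W_t=(1+O(e^{-cL^2}))\,\widetilde W(\mathcal O).$$

*Proof.* Let $\bar a_s$ be the diagonal matrix that agrees with $a_s$ on $I_+$ and with $\mathrm{Id}$ elsewhere. For $s\le s'$ put $c_{s,s'}=b_sn_{s'}^{-1}\bar a_{s'}^{-1}$. Since $b_s=c_{s,t}\bar a_tn_t$,
$$W_t=\frac{\psi_\theta(\kappa_0)}{\psi_\theta(\kappa_t)}\,e^{\sum_{i\in I_0}\theta_iS_i(t)}(\det\Gamma)^{-\beta},\qquad\Gamma=c_{0,t}^TQ_0'c_{0,t}+\int_0^tc_{s,t}^Tc_{s,t}\,ds+c_{t,t}^TQ_1'c_{t,t}.\tag{3.5}$$
For any $w$ we can factor
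$$c_{s,s'}=(a_se^{-w/2})\,(e^{w/2}n_sn_{s'}^{-1}e^{-w/2})\,(e^{w/2}\bar a_{s'}^{-1}).\tag{3.6}$$

Put $y(s)=\max_{i\notin I_+}S_i(s)$. Take $w_i=S_i(s)$ on $I_+$ and $w_i=y(s)$ elsewhere. This vector is admissible on $[s,t]$: use (3.3) for pairs with $i\in I_+$, and (3.4) for the other pairs. Lemma 3.4 gives
$$\|c_{s,s'}\|\le e^{CL}\big(e^{-c_0(s'-s)/2}+e^{y(s)/2}\big)\le e^{C'L}.\tag{3.7}$$
So $\|\Gamma\|\le e^{CL}$, which proves (1).

For (2), call a matrix *tiny* if its norm is $O(e^{-cL^2})$. We show that each $c_{s,t}$ is a function of $\mathcal O$ up to a tiny error.

*The middle.* For $s\in[s_1,s_2]$ we have $y(s)\le-L^2$ and $t-s\ge L^3$. By (3.7), $c_{s,t}$ is tiny.

*The end.* Let $s\in[s_2,t]$. Since $c_{s,t}=(b_sb_t^{-1})a_t\bar a_t^{-1}$, its columns in $I_+\cup I_0$ are functions of $\mathcal O$. For the other columns, take
$$w_i=S_i(s)\text{ on }I_+,\qquad w_i=0\text{ on }I_0,\qquad w_i=-L^2\text{ on }V\cup I_-.$$
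By (3.3), (3.4) and the assumption on the gap, $w$ is admissible on $[s,t]$ and $\|a_se^{-w/2}\|\le e^{CL}$. By (3.6), the columns in $V\cup I_-$ are tiny.

*The beginning.* For $s\le s_1$ write
$$c_{s,t}=c_{s,s_1}X,\qquad X=\bar a_{s_1}n_{s_1}n_t^{-1}\bar a_t^{-1}.$$
The first factor is a function of $\mathcal O$, and its norm is at most $e^{CL}$. The rows of $X$ in $I_+$ are those of $c_{s_1,t}$, so they are tiny. The other rows are those of $(n_{s_1}n_{s_2}^{-1})(n_{s_2}n_t^{-1})$.

On $[s_1,s_2]$ all the differences $S_i-S_{i+1}$ are at least $L^2$. So $w_i=-iL^2$ is admissible there, and $n_{s_1}n_{s_2}^{-1}-\mathrm{Id}$ is tiny by Lemma 3.4.

On $[s_2,t]$ the same lower bound holds unless $i,i+1\in I_0$. Take $w$ constant on $I_0$ and dropping by $L^2$ at all other steps. Lemma 3.4 shows that $n_{s_2}n_t^{-1}$ has norm at most $e^{CL}$, and that its off-diagonal entries outside $I_0\times I_0$ are tiny. Since $n_{s_2}n_t^{-1}=a_{s_2}^{-1}(b_{s_2}b_t^{-1})a_t$, its block $I_0\times I_0$ is a function of $\mathcal O$.

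Deleting the tiny terms turns $\Gamma$ into a matrix $\widetilde\Gamma(\mathcal O)$ with $\Gamma-\widetilde\Gamma$ tiny. Lemma 3.3 and (3.5) give $\det\Gamma\ge e^{-CL}$. Hence $\det\widetilde\Gamma=(1+O(e^{-cL^2}))\det\Gamma$. Define $\widetilde W$ by (3.5) with $\widetilde\Gamma$ in place of $\Gamma$. ∎

## 4. Cone estimates and the proof of the main theorem

Choose $\eta>0$ with $\eta(k/2+4/3)\le1/12$. Then choose $0<\epsilon\le\eta/4$ with $\epsilon(p_j+p_k)\le1/8$. Put
$$L=\log^2T,\qquad U=T^{1/4},\qquad D=T^{1/2-\epsilon}.$$

We use two known facts about Brownian motion with covariance $\Sigma$.

First, its transition density killed on leaving $\mathcal C_j$ has the form
$$t^{-p_j-j/2}h_j(x)h_j(y)H(x/\sqrt t,y/\sqrt t).\tag{4.1}$$
Here $H$ is strictly positive and uniformly Hölder continuous on $\overline{\mathcal C_j}\times\overline{\mathcal C_j}$, and $H(x,y)\le Ce^{-c|x-y|^2}$. This follows by scaling from the Gaussian bounds and the parabolic Harnack inequality for the $h_j$-transform; see Gyrya and Saloff-Coste (2011, Chapter 5).

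Second, suppose that two positive harmonic functions in a Lipschitz domain vanish on the boundary near a point. Then their ratio extends near that point to a positive Hölder continuous function. This is the boundary Harnack principle of Jerison and Kenig (1982).

By (4.1), the probability of staying in $\mathcal C_j$ up to time $t$ from $x$ is asymptotic to $ch_j(x)t^{-p_j/2}$. It follows that $p_j\ge p_k$, and that $h_j(x+x')\ge h_j(x)$ for $x'\in\overline{\mathcal C_j}$. In particular,
$$h_j\ge cy^{p_j}\quad\text{on }\mathcal C_j(y),\qquad y>0.\tag{4.2}$$

**Lemma 4.1.** *Let $x\in\mathcal C_j(D/2)$ and $y\in\mathcal C_k(D/2)$ have norms $O(L^2D)$, and let $t'\in[T/2,2T]$. Start the Brownian motion at $x$ and kill it on leaving $\mathcal C_j$. Then the density at $y$ of its first $k$ coordinates at time $t'$ equals*
$$c_*\,h_j(x)h_k(y)\,t'^{-\gamma}(1+O(T^{-\delta})),$$
*where $c_*>0$ is a constant. If $j=k+1$, this remains true when the last coordinate is also required to end below $-u$, for any $u\in[0,2L^3D]$.*

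*Proof.* If $j=k$, this is immediate from (4.1). Let $j=k+1$, and put $\hat x=x/\sqrt{t'}$ and $\hat y=y/\sqrt{t'}$. Extend $h_j$ by zero outside the cone. The density equals
$$t'^{-(p_j+k)/2}h_j(x)\int_{u/\sqrt{t'}}^\infty h_j(\hat y,-\omega)H(\hat x,(\hat y,-\omega))\,d\omega .$$

Near the point $(0,-1)$ the cone $\mathcal C_j$ coincides with $\mathcal C_k\times\mathbb R$, and both $h_j$ and $h_k$ are harmonic there. By the boundary Harnack principle and homogeneity,
$$h_j(\hat y,-\omega)=c\,h_k(\hat y)\,\omega^{p_j-p_k}\big(1+O((|\hat y|/\omega)^\delta)\big)\qquad\text{for }\omega\ge C|\hat y|.$$
For $\omega<C|\hat y|$, (4.2) gives $h_j(\hat y,-\omega)\le C|\hat y|^{p_j}\le L^Ch_k(\hat y)$.

Put $\chi=L^3T^{-\epsilon}$, so that $|\hat x|$, $|\hat y|$ and $u/\sqrt{t'}$ are $O(\chi)$. The range $\omega\le\sqrt\chi$ contributes $O(L^C\sqrt\chi\,h_k(\hat y))$ to the integral. By the properties of $H$, the remaining range contributes
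$$c\,h_k(\hat y)(1+O(\chi^\delta))\int_0^\infty\omega^{p_j-p_k}H(0,(0,-\omega))\,d\omega.$$
Since $h_k(\hat y)=t'^{-p_k/2}h_k(y)$, the lemma follows. ∎

We now choose the times that define the outer data:

- $s_1$ is the first time in $\{D^2,2D^2,\dots\}$ at which $Z\in\mathcal C_j(D)$;
- $s_2$ is the last time in $\{t-D^2,t-2D^2,\dots\}$ at which $Y\in\mathcal C_k(D)$.

Let $\mathcal E$ be the event that these times exist, that $s_1\le LD^2$ and $t-s_2\le LD^2$, that $Z$ oscillates by at most $L^2D$ on each of $[0,s_1]$ and $[s_2,t]$, and that $|Y(t)|\le U$.

By Lemma 3.2(3), from any point of $\mathcal C_j(-U)$ the process $Z$ lies in $\mathcal C_j(D)$ after time $D^2$ with probability at least $c$. Apply this at about $L$ consecutive grid times at each end of $[0,t]$, and bound the oscillations by Lemma 3.2(1). We obtain:
$$\{\Xi_t\le U\}\setminus\mathcal E\ \text{ is negligible.}\tag{4.3}$$

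Define two events for the middle of the path:
$$\mathcal M^+=\{Z\in\mathcal C_j(-U)\text{ on }[s_1,s_2]\},$$
$$\mathcal M^-=\{Z\in\mathcal C_j(U)\text{ on }[s_1,s_2],\ Z_{k+1}(s_2)\le-L^3D\}.$$
The last condition is omitted if $V=\emptyset$. On $\mathcal E\cap\mathcal M^-$ we have $\mathrm{gap}\ge U$ throughout $[s_1,t]$.

The next lemma is the key step. It shows that the middle of the path contributes only the factor $t^{-\gamma}$.

**Lemma 4.2.** *There is $\delta>0$ with the following property. For every measurable function $f$ of the outer data with values in $[0,1]$, there is a number $M(f)\ge0$ such that, for both signs and uniformly in $f$,*
$$\mathbf E[f(\mathcal O);\mathcal E\cap\mathcal M^\pm]=(1+O(T^{-\delta}))\,M(f)\,t^{-\gamma}+\text{a negligible term}.$$
*The number $M(f)$ is increasing in $f$ and does not depend on $t\in[T,2T]$.*

*Proof.* Condition on the path up to the stopping time $s_1$, and assume that it satisfies the requirements of $\mathcal E$. Put $x=Z(s_1)$. Fix an integer $1\le i\le L$ and put $t'=t-iD^2-s_1$.

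By the Markov property, the conditional expectation of $f1_{\mathcal E}1_{\{s_2=t-iD^2\}}$ given the path up to time $t-iD^2$ is a function $F_i(\kappa,y)\in[0,1]$ of the values of $\kappa$ and $Y$ at that time. This function depends on the initial segment but not on $t$. It vanishes unless $y\in\mathcal C_k(D)$ and $|y|\le2L^2D$. Write $\|F_i\|=\iint F_i\,d\kappa\,dy$. We must evaluate the expectation of $F_i$ on $\mathcal M^\pm$, for a path of length $t'$ started at $x$.

Cut this path into $\lceil T^\eta\rceil$ blocks of equal length $\ell$, and put $D_0=L\sqrt\ell$. Then $U\le D_0\le CLT^{-\eta/4}D$. Outside a negligible event, $Z$ oscillates by at most $D_0$ in each block. The same is true of Brownian motion.

Call the values of $Z$ at the ends of the blocks the *skeleton*. On $\mathcal M^+$ the skeleton lies in $\mathcal C_j(-U)$. Conversely, outside a negligible event, $\mathcal M^-$ holds if the skeleton lies in $\mathcal C_j(3D_0)$ and satisfies the terminal condition on $Z_{k+1}$.

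In the expectation of $F_i$ on either skeleton event, replace the block transitions by $\pi\otimes\varphi_\ell$ one at a time, beginning with the last. We use Lemma 3.2(2).

- For the last block, we may restrict the increment of $Z_{k+1}$, if present, to $[-D_0,D_0]$ at negligible cost. The error is then at most $C\ell^{-(j+1)/2}D_0^{j-k}\|F_i\|\le C\ell^{-k/2-1/3}\|F_i\|$.
- For an earlier block, the expectation over the later, Gaussian blocks is at most $C\ell^{-k/2}\|F_i\|$. The total variation bound again gives an error of at most $C\ell^{-k/2-1/3}\|F_i\|$.

By the choice of $\eta$, the total error is $O(T^{-k/2-1/4}\|F_i\|)$ plus a negligible term.

Up to this error, the two expectations lie between those for Brownian motion killed on leaving $\mathcal C_j(3D_0)$ and $\mathcal C_j(-3D_0)$. The terminal condition is imposed in the first case. These sets are translates of $\overline{\mathcal C_j}$, so Lemma 4.1 applies. By the gradient estimate for positive harmonic functions, the translation changes $h_j(x)h_k(y)$ by a factor $1+O(D_0/D)$. Also $t'/t=1+O(LT^{-2\epsilon})$. Both Brownian expectations therefore equal
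$$(1+O(T^{-\delta}))\,c_*t^{-\gamma}h_j(x)\iint F_i(\kappa,y)\pi(\kappa)h_k(y)\,d\kappa\,dy .$$

By (4.2), this is at least $cT^{-\gamma}D^{p_j+p_k}\|F_i\|\ge cT^{-k/2-1/8}\|F_i\|$. So the replacement error is absorbed into the relative error. Summing over $i$ and integrating over the initial segments allowed by $\mathcal E$ gives the result, with
$$M(f)=c_*\,\mathbf E\Big[h_j(Z(s_1))\sum_{i\le L}\iint F_i(\kappa,y)\pi(\kappa)h_k(y)\,d\kappa\,dy\Big].\tag{4.4}$$
∎

We apply Lemma 4.2 three times: for an upper bound, for convergence, and for positivity of the limit.

**Lemma 4.3.** *For $y\ge1$ and $t\ge1$ we have $\mathbf P(\Xi_t\le y)\le Cy^{4\gamma}t^{-\gamma}$.*

*Proof.* Let $f_y(\mathcal O)$ be the indicator that $Z\in\mathcal C_j(-y)$ on $[0,s_1]$, that $Y\in\mathcal C_k(-y)$ on $[s_2,t]$, and that $|Y(t)|\le y$. For $y\le U$,
$$f_y1_{\mathcal E\cap\mathcal M^-}\le1_{\{\Xi_t\le y\}\cap\mathcal E}\le f_y1_{\mathcal E\cap\mathcal M^+}.\tag{4.5}$$
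Put $u(t)=t^\gamma\mathbf P(\Xi_t\le y)$. By (4.3) and Lemma 4.2, there is $T_0$ such that
$$u(t)\le(1+CT^{-\delta})u(T)+CT^{-1}\qquad\text{for }T\ge\max(y^4,T_0),\ t\in[T,2T].$$
Iterate over dyadic scales, starting from $T=\max(y^4,T_0)$, where $u(T)\le T^\gamma$. ∎

**Lemma 4.4.** *There are $C_\infty\in[0,\infty)$ and $\delta'>0$ with $t^\gamma\mathbf EW_t=C_\infty+O(t^{-\delta'})$.*

*Proof.* Let $\delta$ be the exponent in Lemma 4.2. By Lemma 3.3, (4.3) and the moments of $R$, we may restrict $\mathbf EW_t$, at negligible cost, to $L$-regular paths in $\mathcal E\cap\{\Xi_t\le L\}$ with $W_t\le T^{\delta/4}/2$.

Lemmas 4.2 and 4.3 and (4.5) give $M(f_L)\le CL^{4\gamma}$. Subtracting the two estimates of Lemma 4.2, we get
$$\mathbf P\big((\mathcal E\cap\{\Xi_t\le L\})\setminus\mathcal M^-\big)\le CL^{4\gamma}T^{-\gamma-\delta}.\tag{4.6}$$

On $\mathcal E\cap\mathcal M^-$ the event $\{\Xi_t\le L\}$ coincides with $\{f_L=1\}$, and Lemma 3.5(2) applies. Put $f=f_L\min(T^{-\delta/4}\widetilde W,1)$, so that $M(f)\le M(f_L)$. Lemma 4.2 and (4.6) give
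$$t^\gamma\mathbf EW_t=T^{\delta/4}M(f)+O(T^{-\delta/2}),\qquad t\in[T,2T].\tag{4.7}$$
The first term on the right does not depend on $t$. So $t^\gamma\mathbf EW_t$ oscillates by $O(T^{-\delta/2})$ on $[T,2T]$. Summing over dyadic scales proves the lemma, with
$$C_\infty=\lim_{T\to\infty}T^{\delta/4}M(f).\tag{4.8}$$
∎

**Lemma 4.5.** *We have $C_\infty>0$.*

*Proof.* For a constant $y_0$, let $\mathcal H_t$ be the event that $|Y(t)|\le y_0$ and, for all $s\le t$,
$$Y(s)\in\mathcal C_k\big(\min(s,t-s)^{1/8}-y_0\big),\qquad\mathrm{gap}(s)\ge s^{1/8}-y_0 .$$
On this event $\Xi_t\le y_0$. Put $u(t)=t^\gamma\mathbf E[W_t;\mathcal H_t]$. We first show that $u(t)\ge T^{-C}$ if $y_0$ is large.

Cut $[0,t]$ at the times $2^{-i}t$ and $t-2^{-i}t$, $i\ge1$, stopping when the first and last pieces have length in $[s_0,2s_0)$. Here $s_0$ is a large constant, and there are $O(\log T)$ pieces.

On a piece $[\tau',\tau]$ of length $\ell$, require $Z$ to stay within $\epsilon_0\sqrt\ell$ of the linear path from $Z(\tau')$ to a target. If $\tau\le t/2$, the target is $\sqrt\tau\,z$. If $\tau>t/2$, the target for $Y$ is $\sqrt{t-\tau}\,(-1,\dots,-k)$, and the target for $Z_{k+1}$ is its current value.

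Each required displacement is $O(\sqrt\ell)$. By Lemma 3.2(3), each requirement has conditional probability at least $c$. So they all hold with probability at least $T^{-C}$.

Take $\epsilon_0$ small. Outside the first and last pieces, such a path has $Y(s)\in\mathcal C_k(c\sqrt{\min(s,t-s)})$. Outside the first piece it has $\mathrm{gap}(s)\ge c\sqrt s$. For $s\ge t/2$, the latter holds because
$$Z_{k+1}(s)\le-(k+1-C\epsilon_0)\sqrt{t/2},\qquad Z_k(s)\ge-(k+C\epsilon_0)\sqrt{t/2}.$$
So the path lies in $\mathcal H_t$ if $y_0$ is large, and $\mathbf P(\mathcal H_t)\ge T^{-C}$.

If $C'$ is large, at least half of this probability is carried by $(C'\log T)$-regular paths. Lemma 3.5(1), with $C'\log T$ in place of $L$, now gives $u(t)\ge T^{-C}$.

We return to $L=\log^2T$. On $\mathcal H_t\cap\mathcal E$, every $L$-regular path satisfies the assumptions of Lemma 3.5(2). Let $f'(\mathcal O)$ be the indicator of the conditions of $\mathcal H_t$ on $[0,s_1]$ and of its conditions on $Y$ in $[s_2,t]$. Since $t^{1/8}\le U$,
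$$f'1_{\mathcal E\cap\mathcal M^-}\le1_{\mathcal H_t\cap\mathcal E}\le f'1_{\mathcal E\cap\mathcal M^+}.$$
Apply Lemma 4.2 to $f'\min(\widetilde W/T,1)$. The bound $u\ge T^{-C}$ absorbs all negligible terms, and we get
$$u(t)=(1+O(T^{-\delta}))\,u(T),\qquad t\in[T,2T].$$
These errors are summable over dyadic scales. Hence $\liminf_{t\to\infty}u(t)>0$. ∎

Lemmas 4.4 and 4.5 prove Proposition 3.1. We now return to the original measure and to the notation of Section 2.

*Proof of Theorem 2.5(1) and (2).* In regime 1, Lemma 2.4 allows us to apply Proposition 3.1 with $m=d$, $\theta=\varrho$, $Q_0=Q$ and $Q_1=0$. The same holds in regime 2 if $\varrho$ vanishes at the last index of $J$. For $SL_d$, the set $J$ is a proper subset of $\{1,\dots,d\}$ in these regimes, so $\Sigma$ is positive definite.

In the remaining case of regime 2, $\varrho$ equals $\beta$ at the first index of $J$. We reverse time. The càdlàg version of $\tilde g_s=g_{t-s}g_t^{-1}$ is a Lévy process on $[0,t]$, and $\tilde g_s$ has the law of $g_s^{-1}$. If $\tilde A_t$ is its exponential functional, then
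$$\det(Q+A_t)^{-\beta}=(\det\tilde g_t)^{2\beta}\det(\tilde A_t+\tilde g_t^TQ\tilde g_t)^{-\beta}.$$
Weight the law of $\tilde g$ by the martingale $(\det\tilde g_t)^{2\beta}e^{-t\Phi(\beta\mathbf 1)}$. The result is a Lévy process that satisfies Condition 2.1 and (2.1). By (2.2), its Laplace exponent is
$$\theta\mapsto\Phi(\beta-\theta_d,\dots,\beta-\theta_1)-\Phi(\beta\mathbf 1).$$
This reflection of the cube preserves $k$, $|J|$ and $r$. The new minimizer vanishes at the last index of the new set $J$. Proposition 3.1 with $Q_0=0$ and $Q_1=Q$ gives the result. ∎

*Proof of Theorem 2.5(3).* Put $m=k+1$. By Lemma 2.4, $\beta=m/2$ and $J=\{a+1,\dots,a+m+1\}$ for some integer $a\ge0$.

The parameters $(m/2)\mathbf 1$ and $(d/2,\dots,d/2,0,\dots,0)$, the second with $m$ non-zero entries, give the same set of numbers $\theta_i+i/2$. So (2.2) yields, for every positive definite $A$,
$$(\det A)^{-m/2}=\int_K\det[\kappa^TA\kappa]^{-d/2}d\kappa .$$

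Put $\theta_i=(a+m+1-i)/2$ for $i\le m$ and $\theta_i=0$ for $i>m$. The list $(\theta_i+i/2)$ consists of $m$ copies of $(a+m+1)/2$ and the numbers $(m+1)/2,\dots,d/2$. By Lemma 2.4, it is a permutation of the list $(\varrho_i+i/2)$, which equals $(a+m+1)/2$ on $J$.

Hence $\Phi(\theta)=\Lambda$, and the first $m$ coordinates of $\nabla\Phi(\theta)$ vanish. The corresponding block of the Hessian has correlation $r$, and it is positive definite since $m<d$. Moreover $0<\theta_i<d/2$ for $i\le m$. Proposition 3.1 applies with $d/2$ in place of $\beta$ and $I_0=\{1,\dots,m\}$. It gives $\gamma=p_m+m/2$. ∎

*Proof of Theorem 2.5(4).* Take $\theta_i=\beta/2+(d+1-2i)/4$, which lies in $(0,\beta)$. The numbers $\theta_i+i/2$ are equal, so the coordinates of $\nabla\Phi(\theta)$ are equal. Their sum is zero, so $\theta$ is a global minimizer.

Change the measure as in Section 3, with $m=d$. The bound (3.2) and Lemma 3.4 remain valid, and Lemma 3.2 applies to the first $d-1$ coordinates of $S$.

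Put $x=t^{1/3}$ and $S^*=\sup_{s\le t}|S(s)|$. Donsker's theorem on intervals of length $x^2$ gives
$$e^{-Cx}\le\mathbf P(S^*\le x)\le e^{-cx}.$$
For the lower bound, we require $|S|\le x/2$ at the end of each interval.

Since $\sum_iS_i=0$, (3.2) gives $W_t\le CR^Ce^{-cS^*}$. The Cauchy–Schwarz inequality then gives the upper bound of the theorem.

On $\{S^*\le x,R\le e^x\}$, Lemma 3.4 with $w=0$ and $L=x$ gives $\|b_s\|\le e^{Cx}$, so $W_t\ge e^{-Cx}$. Since $\mathbf P(R>e^x)\le C_qte^{-qx}$ for every $q$, the lower bound follows. ∎

*Proof of Corollary 2.6.* (1) On the compact set $\{0\le B\le\mathrm{Id}\}$ define the measures
$$\mu_t(dB)=t^\gamma e^{-\Lambda t}\,\mathbf E\big[\det(\mathrm{Id}+A_t)^{-\beta};\ (\mathrm{Id}+A_t)^{-1}\in dB\big].$$
Their masses converge to a positive number. Theorem 2.5 with $Q=\mathrm{Id}-X$ shows that $\int\det(\mathrm{Id}-XB)^{-\beta}\mu_t(dB)$ converges for every small symmetric $X$.

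By Faraut and Korányi (1990),
$$\det(\mathrm{Id}-XB)^{-\beta}=\sum_\lambda(\beta)_\lambda K_\lambda(X,B),\qquad(\beta)_\lambda=\prod_{i\le d}\Big(\beta-\frac{i-1}2\Big)_{\lambda_i}.$$
The sum is over partitions with at most $d$ parts, and $(\cdot)_n$ is the rising factorial. The $K_\lambda$ are the reproducing kernels of finite-dimensional spaces whose direct sum is the space of all polynomials on symmetric matrices.

Under our assumption no $(\beta)_\lambda$ vanishes. So all limit points of $\mu_t$ have the same moments, and $\mu_t$ converges weakly.

(2) The minorization used for (2.4) gives $\Phi(\theta)\ge c|\theta|-C$, so the minimizer exists. Apply (1) with $\beta$ larger than $(d-1)/2$ and than all the coordinates of the minimizer. This gives vague convergence. Theorem 2.5 with $\beta+1$ shows that $\int\det B\,\mu_t(dB)$ has a positive limit. So the limit of $\mu_t$ charges the invertible matrices, and the vague limit is not zero. ∎

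## 5. Decay of a passive scalar in a random linear flow

Let $g$ be a Lévy process in $SL_d(\mathbb R)$ satisfying Conditions 2.1 and 2.2, and consider the flow $x\mapsto g_tx$. We define the scalar by $\vartheta(t,x)=u(t,g_t^{-1}x)$, where $\nu>0$ and
$$\partial_tu=\nu\,\mathrm{div}\big(g_t^{-1}(g_t^{-1})^T\nabla u\big).$$
For a differentiable flow this is (1.3) in Lagrangian coordinates.

Let $u(0,\cdot)$ be a centred stationary Gaussian field with covariance $e^{-|x|^2/2}$, where $|x|$ is now the Euclidean norm, and assume it is independent of $g$. Let $A_t$, $\Lambda$ and $\gamma$ refer to the Lévy process $(g_t^{-1})^T$, which satisfies the same conditions.

The equation multiplies the Fourier mode $\xi$ by $e^{-\nu\xi^TA_t\xi}$. Given $g$, the variable $\vartheta(t,x)$ is therefore Gaussian with variance $\det(\mathrm{Id}+4\nu A_t)^{-1/2}$. As in Balkovsky and Fouxon (1999), we get
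$$\mathbf E|\vartheta(t,x)|^\alpha=c_\alpha\,\mathbf E\det(\mathrm{Id}+4\nu A_t)^{-\alpha/4},\tag{5.1}$$
where $c_\alpha$ is the absolute moment of order $\alpha$ of a standard normal variable.

**Theorem 5.1.** *The function $\alpha\mapsto\Lambda(\alpha/4)$ is strictly decreasing on $(0,2(d-1)]$ and constant on $[2(d-1),\infty)$. Moreover:*

1. *(Low moments) If $0<\alpha<2(d-1)$, then $\mathbf E|\vartheta(t,x)|^\alpha\sim Ct^{-\gamma}e^{\Lambda(\alpha/4)t}$ with $0<C<\infty$. Here $\gamma=0$ if $d=2$, and $\gamma\in\{0,\frac12,\frac32\}$ if $d=3$.*
2. *(Critical moment) If $\alpha=2(d-1)$, the same holds with*
$$\gamma=p_{d-1}\Big(-\frac1{d-1}\Big)+\frac{d-1}2.$$
*This exponent does not depend on the flow. It equals $3/2$ if $d=2$ and $7$ if $d=3$.*
3. *(High moments) If $\alpha>2(d-1)$, then $\Lambda(\alpha/4)\,t-\log\mathbf E|\vartheta(t,x)|^\alpha\asymp t^{1/3}$.*

*Proof.* The global minimizers of $\Phi$ are the points where $\theta_i+i/2$ is constant. The cube $[0,\beta]^d$ contains such a point exactly when $\beta\ge(d-1)/2$. Since $\Lambda$ is convex and non-increasing in $\beta$, the first assertion follows.

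The rest is (5.1) and Theorem 2.5. In case 1 we have $v_1>0>v_d$, so $J\subset\{2,\dots,d-1\}$. In case 2 we have $J=\{1,\dots,d\}$ and $k=d-2$, and $r=-1/(d-1)$ because the Hessian annihilates $\mathbf 1$. Finally $p_2(-1/2)=6$. ∎

For the isotropic Brownian (Kraichnan) flow in dimension three, $\Phi$ is quadratic and $\varrho=(\beta,\beta/2,0)$ for $\beta<1$. So for $\alpha<4$ the decay rate is proportional to $\alpha(1-\alpha/8)$, and $\gamma=3/2$. This proves the formula for the rate given by Balkovsky and Fouxon (1999), which corrected that of Son (1999). Balkovsky and Fouxon also allowed for a regime in which the two largest stretching rates are equal and positive. Lemma 2.4 shows that it does not occur for the flows considered here.

Theorem 2.5 also applies to a matrix version of branching with immigration in random environment. Let $g$ be as in Section 2, and let $B$ be an independent $d\times m$ matrix of standard Brownian motions. Put $U_t=g_t\int_0^tg_s^{-1}dB_s$ and $X_t=U_tU_t^T$. Then $X$ is a Wishart process in the environment $g$. For $d=1$ it is Feller's branching diffusion with immigration in a Lévy environment.

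Given $g$, the columns of $U_t$ are independent centred Gaussian vectors. By time reversal, their covariance has the law of the functional $A'_t$ of the Lévy process whose increments are the transposes of those of $g$. For positive definite $\lambda$,
$$\mathbf E\,e^{-\mathrm{tr}(\lambda X_t)}=\det(2\lambda)^{-m/2}\,\mathbf E\det\big((2\lambda)^{-1}+A_t'\big)^{-m/2}.$$
Theorem 2.5 with $\beta=m/2$ gives the asymptotics of this Laplace transform, whatever the signs of the Lyapunov exponents.
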